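# Line transversals from three fifths of the colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $k$ finite families of convex sets in $\mathbb R^d$ such that any $k$ sets, one from each family, have a common point. We show that if $k>3d/5$, then some line meets a fixed positive fraction of one family. The colorful Helly theorem gives this for $k=d$, and it is false for $k\le d/2$. Our bound determines the number of families needed in dimensions 3, 4, 6 and 8. The same holds for a single family in which every $k$ sets meet.

## Introduction

There is no Helly theorem for lines meeting convex sets in dimension three or more, not even a fractional one [1]. Lines can still be forced by assuming that the sets meet each other. Call finite families $\mathcal F_1,\dots,\mathcal F_k$ of convex sets in $\mathbb R^d$ *colorfully intersecting* if any $k$ sets, one from each family, have a common point. For $k=d$, Lovász's colorful Helly theorem [2], applied to a projection, gives a line meeting all members of one family. We ask how many colors can be saved if the line need only meet a positive fraction.

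Martínez-Sandoval, Roldán-Pensado and Rubin [12] conjectured that two colors suffice in $\mathbb R^3$ (see [15, Conjecture 1.6]). Bárány, Dillon, Pálvölgyi and Varga [3] proved this for sets lying in two systems of parallel planes. Rubin [15] proved it when the two families coincide. In general dimension, Bárány and Kalai [4, §8.1] ask for which $k,r,d$ a family whose members meet $k$ at a time must have an $r$-flat meeting a positive fraction of them. Our main concern is the case of lines for $d\ge4$, where we know of no published result that saves a positive proportion of the colors.

**Theorem 1.** *Suppose that $5k>3d$. For every $\alpha>0$ there is $\beta=\beta(\alpha,k,d)>0$ with the following property. If $\mathcal F_1,\dots,\mathcal F_k$ are nonempty finite families of convex sets in $\mathbb R^d$, and at least $\alpha|\mathcal F_1|\cdots|\mathcal F_k|$ of the colorful choices have a common point, then some line meets at least $\beta|\mathcal F_c|$ members of some $\mathcal F_c$.*

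Let $k(d)$ be the least number of colorfully intersecting families that forces a line through a positive fraction of one of them. Let $k'(d)$ be the corresponding number for a single $k$-wise intersecting family.

**Theorem 2.** *We have $\lfloor d/2\rfloor+1\le k'(d)\le k(d)\le\lfloor 3d/5\rfloor+1$. In particular, in dimensions $3,4,6,8$ both numbers equal $2,3,4,5$, respectively.*

Both theorems follow from a statement about points. An *array* of side $N$ is a family of points $p_t$ with $t\in\{1,\dots,N\}^k$. A *slice of color $c$* is the convex hull of the points with a given value of $t_c$.

**Theorem 3.** *Suppose that $5k>3d$. For every $m$ there is $N$ such that every array of side $N$ in $\mathbb R^d$ has $m$ slices of one color that are met by a line.*

The proof reduces to the following case.

**Theorem 4.** *Theorem 3 holds for $k=2$ and $d=3$.*

Our argument resembles a construction of Brönnimann, Devillers, Lazard and Sottile [5]. To obtain many common tangents, they perturb lines on a hyperbolic paraboloid into thin triangles whose angles lie on widely separated scales. A wider triangle then catches the transversals of the narrower ones. Here a similar effect shows that transversals must exist. Any counterexample to Theorem 3 can be taken to have widely separated scales. In three dimensions it must consist of thin triangles near the rulings of a paraboloid, and a displaced ruling then passes through the wider ones.

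Thin sets near a paraboloid also occur in [9], and Ramsey's theorem is combined with sampling in [15]. Other sources are named where they are used.

We do not determine $k(d)$ in every dimension. Section 1 derives Theorems 1 and 2 from Theorem 3. Sections 2 and 3 describe a hypothetical counterexample. Theorems 4 and 3 are proved in Sections 4 and 5, respectively, and Section 6 discusses the remaining gap.

## 1. Reduction to arrays

We use a theorem of Matoušek [13]. Consider $n>D$ semialgebraic subsets of $\mathbb R^D$ of bounded description complexity. If a fraction $\gamma>0$ of the $(D+1)$-element subfamilies have a common point, then some point lies in $\beta n$ of the sets. Here $\beta>0$ depends only on $\gamma$, $D$ and the complexity.

*Proof of Theorem 1.* Take $N$ from Theorem 3 with $m=2d-1$. Choose a point in each nonempty colorful intersection. Draw $N$ members from each family, independently and with replacement. By Jensen's inequality, applied once for each family, all $N^k$ colorful choices among the draws intersect with probability at least $\alpha^{N^k}$. In that event the chosen points form an array.

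Hence there are a color $c$ and $m$ positions whose slices have a line transversal with probability at least $\gamma=\alpha^{N^k}/\big(k\binom Nm\big)$. Fix the draws from the other families so that the conditional probability is at least $\gamma$.

For $K\in\mathcal F_c$, let $P(K)\subset K$ be the convex hull of the points chosen for $K$ together with the fixed draws. This polytope has at most $N^{k-1}$ vertices. If $|\mathcal F_c|\ge 2m^2/\gamma$, then at least a fraction $\gamma/2$ of the $m$-element subfamilies of these polytopes have a line transversal.

Pick one transversal for each such subfamily, and a hyperplane parallel to none of them. The lines not parallel to that hyperplane are parametrized by $\mathbb R^{2d-2}$, and those meeting $P(K)$ form a semialgebraic set of bounded complexity. Matoušek's theorem gives the required line. If $|\mathcal F_c|<2m^2/\gamma$, any line meeting one member will do. ∎

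*Proof of Theorem 2.* Taking all families equal gives $k'(d)\le k(d)$, and Theorem 1 gives the upper bound. For $2k\le d$, take many generic flats of codimension two. Any $k$ of them have a common point. Meeting such a flat is one condition on the $(2d-2)$-dimensional variety of lines, so no line meets $2d-1$ of them. ∎

## 2. Separating the scales

Fix $k,d,m$, and suppose that there are arrays of every side in which no line meets $m$ slices of one color. For now we assume no relation between $k$ and $d$.

This property survives small perturbations, so we may take the coordinates to be algebraically independent. The product Ramsey theorem gives large subarrays on which any finite list of polynomials has signs depending only on the order of the indices. By logical compactness and quantifier elimination, we obtain a real closed field $F$ and points $p_t\in F^d$, $t\in\mathbb Q^k$, with these properties.

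- **(H1)** The truth of a first-order statement about finitely many points depends only on the relative order of their indices in each coordinate.
- **(H2)** All coordinates of all points are algebraically independent over $\mathbb Q$.
- **(H3)** No line meets $m$ slices of one color.

Write $a\ll b$ if $n|a|<|b|$ for all integers $n$. Write $a\approx b$ if $a-b\ll b$, and $a=O(b)$ if $|a|\le n|b|$ for some integer $n$. Property (H1) applies to these relations too.

We keep an open interval $W\subset\mathbb Q$ of *free* indices. To *freeze* finitely many indices means to fix them and to replace $W$ by a subinterval avoiding them. What was proved for the old interval remains true for the frozen indices.

A *quantity* is a function of $t\in W^k$ defined semialgebraically from finitely many points $p_s$, where each $s_c$ is either $t_c$ or frozen. It is a *constant* if only frozen indices occur. By (H1), a quantity has constant sign.

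A nonzero quantity $\varphi$ is *steady* if $\varphi(s)\approx\varphi(t)$ for all $s,t$. It *increases with $c$* if $\varphi(s)\ll\varphi(t)$ whenever $s_c<t_c$, whatever the other coordinates are. It *decreases with $c$* if $1/\varphi$ increases with $c$. The next lemma is a form of the lexicographic Ramsey theorem [10].

**Lemma 5.** *A nonzero quantity is steady, or it increases or decreases with some color. If it is not steady, then it is everywhere $\ll1$ or everywhere $\gg1$.*

*Proof.* For $\sigma\in\{+,-\}^k$, call $(s,t)$ a $\sigma$-step if $t-s$ has sign vector $\sigma$. All $\sigma$-steps give ratios $\varphi(t)/\varphi(s)$ in the same position relative to $\mathbb Q$. A $\sigma$-step splits into any number of $\sigma$-steps, so this ratio is $\approx1$, $\gg1$ or $\ll1$. If it is $\approx1$ for some $\sigma$, then $\varphi$ is steady, since any two points are reached by $\sigma$-steps from a common point.

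Otherwise the set $P$ of those $\sigma$ with ratio $\gg1$ contains exactly one of each pair $\pm\sigma$. Let $\sigma,\tau\in P$, and suppose that $t_c-s_c$ has sign $\sigma_c$ wherever $\sigma_c=\tau_c$. Then a $\sigma$-step followed by a $\tau$-step leads from $s$ to $t$, so $\varphi(s)\ll\varphi(t)$.

It follows that $P$ is a product set. Having $2^{k-1}$ elements, it is defined by fixing one coordinate $c$. Taking $\sigma,\tau\in P$ that agree only at $c$ proves the first assertion. The second follows from (H1). ∎

The next lemma concerns quantities restricted to the diagonal $t=(i,\dots,i)$. It is a version of the universality theorems for sequences in [6, 7, 14].

**Lemma 6.** *Let $e_1,\dots,e_r$ be positive, with no ratio $e_a/e_b$ steady for $a\neq b$. Suppose that no combination $g-\sum c_ae_a$ with constant coefficients vanishes at a free index, even after further freezing. Then, after freezing, there is such a combination whose ratio to each $e_a$ is not steady.*

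*Proof.* Number the functions so that each $e_{a+1}/e_a$ increases. For $s_1<\dots<s_r$ we have
$$\det(e_a(s_b))\approx\prod_a e_a(s_a).$$
So there is a unique combination $g_s=g-\sum c_ae_a$ vanishing at all the $s_b$. These indices cut $W$ into gaps numbered $0,\dots,r$. Suppose that in each gap $l$ some ratio $g_s/e_{a(l)}$ is steady. By (H1), we may take $a(l)$ independent of $s$.

Let $l$ be least with $a(l)\le l$. Then $l\ge1$ and $a(l-1)\ge l$. Freeze the $s_b$ with $b\ne l$, and work in the interval where $s_l$ can vary.

Let $L$ be a nonzero combination of the $e_a$ vanishing at these $r-1$ indices. The determinant estimate shows that $L/e_l$ is steady. Let $\tilde g$ be $g$ minus a combination of the $e_a$, also vanishing at these indices, and put $\varphi=\tilde g/L$. Then
$$g_s(i)=(\varphi(i)-\varphi(s_l))L(i).$$
Thus $\varphi$ is not constant, and by (H1) it is strictly monotone.

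For $i>s_l$, the function $|\varphi(i)-\varphi(s_l)|$ grows with $i$. It is also a steady multiple of $e_{a(l)}/e_l$, which is steady or decreasing. Hence it is steady, and
$$\varphi(i_3)-\varphi(i_2)\ll\varphi(i_2)-\varphi(i_1)\qquad\text{for all } i_1<i_2<i_3.$$
For $i<s_l$, the same argument with $a(l-1)\ge l$ gives the opposite relation. This is a contradiction, so some gap serves as the new interval $W$. ∎

Apply Lemma 6 successively to the coordinates of the vectors $(1,p_t)\in F^{d+1}$. Its hypothesis holds by (H2). We obtain a basis $\lambda_0,\dots,\lambda_d$ of linear forms, positive on the array, with no steady ratio. Number them so that each $\psi_\nu=\lambda_\nu/\lambda_{\nu-1}$ increases along the diagonal. By Lemma 5, $\psi_\nu$ increases with some color, which we call the *color of $\nu$*.

Freeze diagonal points $e^-$ and $e^+$ below and above the new $W$, and put $\Omega_\nu=\psi_\nu(e^+)/\psi_\nu(e^-)$. We build a binary tree with leaves $\lambda_0,\dots,\lambda_d$ and nodes $1,\dots,d$. Its root is a node $\nu$ with largest $\Omega_\nu$. Its left and right subtrees are built in the same way from $\lambda_0,\dots,\lambda_{\nu-1}$ and $\lambda_\nu,\dots,\lambda_d$. This resembles Gallai's decomposition of edge-colored complete graphs [11].

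**Lemma 7.** *Let $\nu$ be a node of color $c$. Let $\Lambda_L$ and $\Lambda_R$ be positive combinations of the leaves of its left and right subtrees, and put $\varphi=\Lambda_R/\Lambda_L$.*

1. *For all $s,t\in W^k$, we have $\varphi(t)/\varphi(s)\le\Omega_\nu^d$.*
2. *If $s_c<t_c$, then $\varphi(t)/\varphi(s)\gg\Pi$ for every product $\Pi$ of numbers $\Omega_\omega$, where $\omega$ lies below $\nu$ and does not have color $c$. Repeated factors and the empty product are allowed.*

*Proof.* It suffices to treat the ratio of two leaves. This is a product of $\psi_\nu$ and some $\psi_\omega$ with $\omega$ below $\nu$. Each factor varies on $W^k$ by a factor at most $\Omega_\omega\le\Omega_\nu$, which proves (1).

Let $\omega$ below $\nu$ have color $c'\ne c$. By (H1),
$$\psi_\nu(u')/\psi_\nu(u)\ge\psi_\omega(u')/\psi_\omega(u)$$
whenever $u<u'$ in every coordinate. Choose such $u,u'$ with $s_c<u_c<u'_c<t_c$, with $u_{c'}<e^-_{c'}$, and with $u'_{c'}>e^+_{c'}$. This gives $\psi_\nu(t)/\psi_\nu(s)\gg\Omega_\omega$. Subdividing $[s_c,t_c]$ gives the same for every product $\Pi$.

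Each other factor of $\varphi$ either has color $c$ and grows from $s$ to $t$, or loses a factor at most $\Omega_\omega$. This proves (2). ∎

## 3. Flats meeting all slices

A node *forks* a color if that color differs from its own and occurs in both of its subtrees. A set $C$ of colors is *closed* if no node with color in $C$ forks a color outside $C$. A *$C$-slice* is the convex hull of the points $p_t$, $t\in W^k$, whose coordinates in $C$ are prescribed.

**Proposition 8.** *If $C$ is closed and exactly $n$ nodes have colors in $C$, then some $n$-dimensional flat meets every $C$-slice.*

The case $n=0$ is close to stair-convexity in stretched grids [8].

*Proof.* Call a node *kept* if its color is in $C$, and *removed* otherwise. A *box* is a product of open subintervals of $W$. For each subtree $T$ and each box $B$ we construct:

- a positive combination $\Lambda$ of the leaves of $T$;
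- a form $f_\omega$ for each removed node $\omega$ of $T$, with $|f_\omega|\le\Lambda$ on $W^k$;
- a number $0<\varepsilon\le1$ with $1/\varepsilon=O(\Pi)$, for some product $\Pi$ of numbers $\Omega_\omega$ at kept nodes of $T$;
- finitely many sub-boxes of $B$, obtained by shrinking only sides whose colors occur at removed nodes of $T$.

We require that for every coefficient vector $\alpha$, on one of these sub-boxes,
$$\sum\alpha_\omega f_\omega\le-\varepsilon\|\alpha\|\Lambda,\tag{1}$$
where $\|\cdot\|$ is the maximum norm.

For a leaf there is nothing to prove. Otherwise let $\nu$ be the root of $T$, with subtrees $L$ and $R$. In both cases below, $\varepsilon_0$ denotes the smaller of the numbers constructed for $L$ and $R$.

*Suppose that $\nu$ is kept.* Use the box $B$ for both subtrees. Rescale $\Lambda_R$ and the forms of $R$ by a common factor, so that $\Lambda_R=\Lambda_L$ at one point of $B$. Put $\Lambda=\Lambda_L+\Lambda_R$. By Lemma 7(1), both summands are at least $\Lambda/(1+\Omega_\nu^d)$.

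Since $C$ is closed, a sub-box for $L$ and a sub-box for $R$ restrict different coordinates, so they intersect. Adding their inequalities gives (1) with $\varepsilon=\varepsilon_0/(1+\Omega_\nu^d)$.

*Suppose that $\nu$ is removed,* of color $c$. Cut $B$ by a hyperplane $t_c=w$. Use the lower part for $L$ and the upper part for $R$. Rescale the forms of $R$ so that $\Lambda_R=\Lambda_L$ at one point with $t_c=w$, and put
$$\Lambda=\Lambda_L+\Lambda_R,\qquad f_\nu=\Lambda_R-\Lambda_L .$$
No kept node has color $c$. So Lemma 7(2) gives $\Lambda_R\ll\varepsilon_0^2\Lambda_L$ on the lower part, and $\Lambda_L\ll\varepsilon_0^2\Lambda_R$ on the upper part.

Write $\alpha=(\alpha_L,\alpha_R,\alpha_\nu)$. We may assume that $\|\alpha\|=1$ and, by symmetry, that $\alpha_\nu\ge0$. If $\max(\|\alpha_L\|,\alpha_\nu)\ge\varepsilon_0/2$, use the sub-box for $\alpha_L$. There the sum in (1) is at most
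$$-(\varepsilon_0\|\alpha_L\|+\alpha_\nu)\Lambda_L+(d+1)\Lambda_R\le-\tfrac14\varepsilon_0^2\Lambda .$$
Otherwise $\|\alpha_R\|=1$, and on the sub-box for $\alpha_R$ the sum is at most
$$-\varepsilon_0\Lambda_R+\tfrac12\varepsilon_0\Lambda_R+d\Lambda_L\le-\tfrac14\varepsilon_0\Lambda .$$
Thus $\varepsilon=\varepsilon_0^2/4$ works.

Now take the whole tree and $B=W^k$. By (1), the $d-n$ forms $f_\omega$ are independent. Prescribe the coordinates in $C$, and pick a point with these coordinates in each of the finitely many sub-boxes. By (1), no combination of the $f_\omega$ is positive at all these points. By separation, all the $f_\omega$ vanish at some point of their convex hull. So the flat defined by these forms meets the $C$-slice. ∎

## 4. Thin triangles near a hyperbolic paraboloid

We prove Theorem 4. Let $k=2$ and $d=3$. Write the points as $p_{ij}$, and call the slices *rows* and *columns*.

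The tree has three nodes, so some color occurs at most once. By Proposition 8 and (H3), it occurs once and forks the other color. We may therefore assume that the root has the row color and that its two children have the column color.

Use the coordinates $(x,y,z)=(\lambda_2,\lambda_1,\lambda_3)/\lambda_0$. This projective change preserves lines and the convex hulls in question, since $\lambda_0>0$ on the array. Put $u=z/y$ and $v=z/x$. By Lemma 7, $x$ and $u$ increase with $i$, while $y$ and $v$ increase with $j$. These properties are symmetric in rows and columns, and we use no others.

We repeatedly freeze one index below and one above the new $W$. The most recent such pair is denoted $0,\infty$. A point is *at* $(\xi,\eta)$ if $x\approx\xi$, $y\approx\eta$ and $z\approx\xi\eta$.

### 4.1. The array is close to a paraboloid

**Lemma 9.** *After freezing and rescaling $z$, there are positive quantities $x_i$ and $y_j$, increasing with $i$ and $j$, such that $p_{ij}$ is at $(x_i,y_j)$.*

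*Proof.* Freeze $0,\infty$. Let $\Gamma$ be the ordered group of positive elements of $F$ modulo $\approx$, written additively. Denote the classes of $x,y,u,v$ by $X,Y,U,V$, and put
$$\rho_i(b,b')=U_{ib'}-X_{ib},\qquad \gamma_j(a,a')=V_{a'j}-Y_{aj}.$$

Let $\pi=(y-s,\ z-tx)$ be the projection along the line $y=s$, $z=tx$. Suppose that $y_{ib}\ll s\ll y_{ib'}$ and $v_{ib}\ll t\ll v_{ib'}$. Then
$$\pi(p_{ib})\approx(-s,-tx_{ib}),\qquad \pi(p_{ib'})\approx(y_{ib'},\,y_{ib'}u_{ib'}).$$
The segment joining these points passes above the origin if $\rho_i(b,b')$ exceeds the class of $t/s$, and below it if $\rho_i(b,b')$ is smaller. We draw two conclusions.

**(A)** *Let $b<j<b'$. There are no $m$ rows for which all the $\rho_i(b,b')$ exceed all the $\gamma_j(a,a')$, where $i,a,a'$ range over these rows. The same holds with the inequalities reversed.*

Otherwise take $s=\min_a y_{aj}$ and $t=\max_a v_{aj}$. Each $\pi(p_{ij})$ lies in the closed lower right quadrant, and the edge $p_{ib}p_{ib'}$ passes above the origin. So the line meets all the triangles $p_{ib}p_{ij}p_{ib'}$, contrary to (H3). For the reversed inequalities, exchange $\min$ and $\max$.

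**(B)** *Let $\max(b_1,b_2)<\min(b_3,b_4)$, all four indices being free or $0,\infty$. No $\tau\in\Gamma$ lies strictly between $\rho_i(b_1,b_3)$ and $\rho_i(b_2,b_4)$ for $m$ free rows $i$.*

Choose free $j^-<j<j^+$ between the two pairs. For all $a,a'$, the value $\gamma_j(a,a')$ lies strictly between $V_{0j^-}-Y_{0j^+}$ and $V_{0j^+}-Y_{0j^-}$. So do the two values of $\rho_i$. Indeed, a violation for one free row would hold for all free rows by (H1), and would contradict (A).

Hence such a $\tau$ would be the class of some $t/s$ with $s\in[y_{0j^-},y_{0j^+}]$ and $t\in[v_{0j^-},v_{0j^+}]$. In each of the $m$ rows, two edges would pass on opposite sides of the line. The line would then meet these rows, contrary to (H3).

Now put $R_i=\rho_i(0,\infty)$ and $S_j=\gamma_j(0,\infty)$. Fix a free $j$, and consider the open intervals between $R_i$ and $\rho_i(j,\infty)$. If two of them meet, then all pairs meet by (H1), so any $m$ of them share a point. This contradicts (B). Hence they are all empty, or they are disjoint and ordered monotonically in $i$. The same applies to the intervals between $R_i$ and $\rho_i(0,j)$. For free $i^-<i<i^+$ we get
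$$|X_{ij}-X_{i0}|,\ |U_{i\infty}-U_{ij}|\ \le\ |R_{i^+}-R_{i^-}|.\tag{2}$$
By symmetry, for free $j^-<j<j^+$,
$$|Y_{ij}-Y_{0j}|,\ |V_{\infty j}-V_{ij}|\ \le\ |S_{j^+}-S_{j^-}|.\tag{3}$$

By (H1) and symmetry, we may assume that $|R_{i'}-R_i|\ge|S_{j'}-S_j|$ whenever $i<i'$ and $j<j'$. Fix $j^-<j<j^+$, and put $\beta=|S_{j^+}-S_{j^-}|$. By (3), every $\gamma_j(a,a')$ with $a,a'$ free lies within $2\beta$ of $S_j$.

Suppose that $R$ is not constant. Then its values are distinct and at least $\beta$ apart, so at most five lie within $2\beta$ of $S_j$. Infinitely many others lie on the same side of that range, contradicting (A).

Thus $R$ is constant, and hence so is $S$. By (2) and (3), $x_{ij}\approx x_{i0}$, $y_{ij}\approx y_{0j}$, and $z/(xy)=u/x$ is steady. Take $x_i=x_{i0}$ and $y_j=y_{0j}$, and divide $z$ by a frozen value of $z/(xy)$. ∎

### 4.2. Choosing the paraboloid

Let $h=z-xy$ be the height above the paraboloid. We adjust the paraboloid so that the heights along rows and along columns lie on different scales.

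**Lemma 10.** *After freezing, a projective change of coordinates, and possibly exchanging or reversing rows and columns, the conclusion of Lemma 9 holds together with the following.*

*Row $i$ contains a segment $r_i$ with ends at $(x_i,y_0)$ and $(x_i,y_\infty)$. Column $j$ contains a segment $c_j$ with ends at $(x_0,y_j)$ and $(x_\infty,y_j)$. There are $\delta>0$, a sign $\sigma$, and $\mu,\kappa\in\{0,1\}$ such that, for free $i,j$ and $Q_{ij}=\delta x_i^\mu y_j^\kappa$:*

1. *at points of $c_j$ with $x\approx x_i$, we have $h\ll Q_{ij}$;*
2. *at points of $r_i$ with $y\approx y_j$, we have $Q_{ij}\ll h\ll x_iy_j$, and $h$ has sign $\sigma$.*

*Proof.* Freeze a new pair $0,\infty$. Let $q_i$ be the point of the segment $p_{i0}p_{i\infty}$ with $y=y_i$. It is at $(x_i,y_i)$. At $q_i$, the nine monomials
$$1,\ x,\ y,\ x^2,\ xy,\ y^2,\ xz,\ yz,\ z^2$$
are $\approx x_i^\mu y_i^\kappa$ with $0\le\mu,\kappa\le2$. By Lemma 5, no ratio of two of them is steady.

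Let $h^*$ be $h$ minus a constant combination of these monomials. If $h^*(q_i)=0$, then by (H2) $h^*$ vanishes on the whole segment, and so at $p_{i0}$. This contradicts (H2), because $z$ has coefficient $1$ in $h^*$. Lemma 6 therefore gives an $h^*$ such that
$$h^*(q_i)/(x_i^\mu y_i^\kappa)\quad\text{is not steady for any } 0\le\mu,\kappa\le2.\tag{4}$$

By Lemma 5, one of $h^*(q_i)$ and the subtracted terms dominates all the others. Their sum is $h(q_i)\ll x_iy_i$, so each of them is $\ll x_iy_i$. By (H1), each subtracted term is $\ll x_iy_j$ at any point that is at $(x_i,y_j)$, for all free $i,j$.

We now make $h^*$ the height. Write $h$ and $h^*$ as quadratic forms in $(1,x,y,z)$, with symmetric matrices $J$ and $J(I+E)$. Let $D=\operatorname{diag}(1,x_i,y_j,x_iy_j)$. Since $DJD=x_iy_jJ$, all entries of $D^{-1}ED$ are $\ll1$.

Let $M$ be the principal square root of $I+E$. For real matrices whose eigenvalues are near $1$, this root is semialgebraic and continuous, is a polynomial in the matrix, and commutes with conjugation. These facts transfer to $F$. They give $M^TJM=J(I+E)$, and they show that all entries of $D^{-1}MD-I$ are $\ll1$. Use $M$ as a projective change of coordinates. A point at $(x_i,y_j)$ remains at $(x_i,y_j)$, and its new height is $\approx h^*$.

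Freeze a new pair $0,\infty$. Let $r_i$ be the part of the segment containing $q_i$ whose old $y$-coordinates lie between $y_0$ and $y_\infty$. Let $c_j=p_{0j}p_{\infty j}$.

On $r_i$, the height is a nonzero polynomial of degree at most two in $y$. At $y=y_j$, no two of its nonzero terms have a steady ratio. By Lemma 5, a single term dominates, so $h\approx f(i)y_j^\kappa$ wherever $y\approx y_j$. Likewise $h\approx g(j)x_i^\mu$ on $c_j$ wherever $x\approx x_i$. If $h$ vanishes on $c_j$, put $g=0$ and $\mu=0$.

By (4), $\Phi(i)=|f(i)|/x_i^\mu$ is not steady. Put $\Psi(j)=|g(j)|/y_j^\kappa$. By Lemma 5, either always $\Psi\ll\Phi$ or always $\Phi\ll\Psi$. Freeze one more index, on the appropriate side of the new $W$, and let $\delta$ be the value of $\Phi$ there. Then $\Psi\ll\delta\ll\Phi$ or $\Phi\ll\delta\ll\Psi$. In the second case, exchange rows and columns. This gives (1) and (2) with $\mu,\kappa\le2$.

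If $\mu=2$, apply $(x,y,z)\mapsto(1/x,z/x,y/x)$ and reverse the order of the rows. This replaces $x_i$ by $1/x_i$, $h$ by $-h/x^2$, and $\mu$ by $0$. Treat $\kappa=2$ symmetrically. ∎

### 4.3. The transversal

*Proof of Theorem 4.* From now on, a row or column means the convex hull of its segment from Lemma 10 and its points with free indices. Choose free indices
$$a_1<i_1<\dots<i_m<a_2<a_3,$$
and put $t_l=x_{a_l}$. Consider the six lines
$$x=t_l,\qquad z=t_ly\pm\delta t_l^\mu y^\kappa\qquad(l=1,2,3).$$
By (H3), some column $j$ misses all six. Put $\eta=\delta y_j^\kappa$.

All points of this column have $y\approx y_j$, and $c_j$ crosses the plane $x=t_l$ at height $\ll\eta t_l^\mu$. By convexity, every point of the column in that plane satisfies
$$|h|\le2\eta t_l^\mu.\tag{5}$$

We first show that the column is thin. Parametrize $c_j$ by $y=s+\alpha x$ and $z=Z(x)$. Its height $b(x)$ is a polynomial in which $x^2$ has coefficient $-\alpha$. Fix $i\in\{i_1,\dots,i_m\}$, and write $Q=\eta x_i^\mu$. The second divided difference of $b$ at $x_i,t_2,t_3$, together with Lemma 10(1), gives $\alpha\ll Q/x_i^2$.

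Write $p_{ij}=(x,y,z)$, and put $\Delta y=y-s-\alpha x$ and $\Delta z=z-Z(x)$. An edge joining $p_{ij}$ to an end of $c_j$ crosses the plane $x=t_l$ at height
$$b(t_l)+\theta_l(\Delta z-t_l\Delta y),\qquad \theta_1\approx t_1/x_i,\quad\theta_2\approx\theta_3\approx1 .$$
If $\mu=1$, then (5) gives $\Delta z-t_1\Delta y=O(\eta x_i)$ and $\Delta z-t_2\Delta y=O(\eta t_2)$. If $\mu=0$, it gives $\Delta z-t_l\Delta y=O(\eta)$ for $l=2,3$. In either case $\Delta y=O(Q/x_i)$ and $\Delta z=O(Q)$. Since $Z(x)=b(x)+sx+\alpha x^2$, we obtain
$$y-s=O(Q/x_i),\qquad z-sx=O(Q)\qquad\text{at }p_{ij}.\tag{6}$$
In particular $s\approx y_j$, because $Q\ll x_iy_j$.

Now consider the triangle spanned by $p_{ij}$ and $r_i$, which lies in row $i$. Let $e$ be the end of $r_i$ on the other side of the plane $y=s$ from $p_{ij}$, or either end if $p_{ij}$ lies in that plane. Put $w=\max(y(e),y_j)$.

By (6), the edge from $p_{ij}$ to $e$ crosses the plane after a fraction $O(Q/(x_iw))$ of its length. At $e$ we have $z-sx=O(x_iw)$. So the crossing point has height $h=z-sx=O(Q)$. The segment $r_i$ crosses the same plane at a height of sign $\sigma$ that is $\gg Q$. Both crossing points have $x\approx x_i$.

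For a sufficiently large integer $n$, these two points therefore lie on opposite sides, within the plane $y=s$, of the line
$$y=s,\qquad z=sx+\sigma n\eta x^\mu .$$
One $n$ serves for all of $i_1,\dots,i_m$. This line meets $m$ rows, contrary to (H3). ∎

## 5. Counting colors

*Proof of Theorem 3.* Suppose that the theorem fails, and take the array and tree of Section 2. We show that $3d\ge5k$. Let $n_c$ be the number of nodes of color $c$, so that $\sum n_c=d$.

By Proposition 8 and (H3), every color occurs, and a color with $n_c=1$ forks some other color.

Moreover, no closed pair of colors has exactly three nodes. Otherwise Proposition 8 gives a three-dimensional flat meeting every slice in which these two indices are prescribed. Choose one point in each of these intersections. The chosen points form a two-color array in that flat, and its slices lie in slices of the original array. For fixed $m$ and $N$, Theorem 4 is a first-order statement, so it holds over $F$. It gives a line contradicting (H3).

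Give color $c$ the charge $3n_c-5$. The charges sum to $3d-5k$. We redistribute them so that none is negative.

A color $c$ is forked by at most $n_c-1$ nodes. It pays the color of each such node $1$ unit if $n_c=2$, and $2$ units if $n_c\ge3$. It can afford this, since $3n_c-5\ge2(n_c-1)$ for $n_c\ge3$. In addition, if $n_c=2$ and $c$ is forked by a node, which is then unique, $c$ passes everything it receives in the first round to the color of that node.

It remains to check a color $c$ with $n_c=1$, which starts with $-2$. If its node forks two colors, or a color with at least three nodes, then it receives at least $2$.

Otherwise its node forks exactly one color $c'$, and $n_{c'}=2$. The pair $\{c,c'\}$ has three nodes, so it is not closed. Hence a node of color $c'$ forks a third color. Thus $c'$ receives at least one unit, which it passes to $c$ along with its own payment. Again $c$ receives at least $2$.

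Therefore $3d-5k\ge0$, contrary to the hypothesis. ∎

## 6. The remaining gap

The two bounds in Theorem 2 differ by at most one for $d\le14$, and by about $d/10$ for large $d$. The first undecided case is whether three colors suffice in $\mathbb R^5$.

One tree that our argument does not exclude has two colors occurring once each, both forking a third color that occurs three times. It arises from arrays close to the Segre variety $\mathbb P^1\times\mathbb P^2$. Such arrays have two normal directions, where the paraboloid has only one.

Because we use compactness, our proof gives no explicit value for $\beta$.
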